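\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A dichotomy for operator spaces with the WEP and the OLLP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier constructed a non-exact operator space with the weak expectation
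property (WEP) and the operator space local lifting property (OLLP), and
deduced its universality from its Gurarii property. We show that locally
this universality is automatic. Every operator space with the WEP and the
OLLP is either completely isomorphic to the direct sum of a row and a column
Hilbert space, or has the same finite dimensional subspaces as Pisier's
space, up to arbitrarily small distortion. In the second case its bidual is
not injective, and it embeds in no space with the global lifting property
(OLP). We also show that the separable spaces having the WEP and the OLP with
arbitrary constants are exactly the spaces completely isomorphic to some
$R_n\oplus C_m$, $0\le n,m\le\infty$.
\end{abstract}

The purpose of this paper is to describe the operator spaces that have both
the weak expectation property (WEP) and Ozawa's local lifting property
(OLLP). Row and column Hilbert spaces are obvious examples. Pisier showed in
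\cite{PG} that there is a much larger one. Let $\cl E_1$ be the class of all
quotients of the spaces $S_1^N=M_N^*$, $N\ge1$. He proved that there is a
unique separable $\cl E_1$-Gurarii space, which we denote by $\G$, and that
$\G$ has the WEP and the OLLP. It contains every separable space that locally
embeds in $\cl E_1$, and in particular it is not exact.

Two questions suggest themselves. How much of this depends on the Gurarii
property? Can the example be improved, by asking for global liftings (the
OLP) or for an injective bidual? Our answer is the following dichotomy.
\emph{Let $X$ be any operator space with the WEP and the OLLP. If $X$ is
exact, it is completely isomorphic to the direct sum of a row and a column
Hilbert space} (Corollary \ref{exact}). \emph{If it is not, then:}
\begin{itemize}
\item[(A)] \emph{every space in $\cl E_1$ embeds almost completely
isometrically in $X$, so that $X$ and $\G$ are locally equivalent}
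(Theorem \ref{univ});
\item[(B)] \emph{$X$ does not embed completely isomorphically in any space
with the OLP} (Theorem \ref{olp});
\item[(C)] \emph{$X^{**}$ is not injective} (Theorem \ref{bidual}).
\end{itemize}
Thus the local universality of Pisier's example holds for all non-exact
examples, and both of the proposed improvements are impossible. The results
on exactness and on the OLP allow arbitrary constants in both properties.
They give a complete isomorphic classification of the separable spaces with
the WEP and the OLP. We do not know whether (A) has a global version, see
Remark \ref{open}.

The closest earlier work concerns $C^*$-algebras. Pisier \cite{PA}
constructed a non-nuclear $C^*$-algebra with the WEP and the local lifting
property (LLP). Dong and Tao \cite{DT} recently showed that such an algebra
can fail the lifting property (LP). Roydor \cite{Ro} proved that every
separable unital non-nuclear $C^*$-algebra with the LLP is locally equivalent
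to $C^*(\F_\infty)$, and that the WEP and the LP together force nuclearity.
These theorems do not apply here, since no infinite dimensional $C^*$-algebra
has the OLLP \cite{PG}. Moreover, Roydor's argument starts from the
non-injectivity of the bidual of a non-nuclear $C^*$-algebra. For operator
spaces that implication is false, by an example of Kirchberg (see
\cite{EOR}), and we obtain non-injectivity only at the end, as (C).

We start instead from the observation that a complete contraction on a
\emph{matrix algebra} can send unitaries close to the generators of a free
group factor (Lemma \ref{free}). We then use two devices that also appear in
\cite{Ro}. One is a finite dimensional form of Fell's absorption principle,
going back to Wassermann \cite{Wa}. The other is the removal of matrix
coefficients by a quantum expander and a minimax argument. For (B) we add a
tensor power argument, which eliminates the constants, and the negative
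solution of Connes' embedding problem \cite{MIP}. For (C) we use Osajda's
residually finite non-exact group \cite{Os}.

The paper is arranged as follows. In \S\ref{wep} we draw two structural
consequences of the WEP. In \S\ref{ollp} we bring in the OLLP and settle the
exact case. The two lemmas behind (A) are in \S\ref{tools}. Statements (A),
(B) and (C) are proved in \S\ref{loc}, \S\ref{glob} and \S\ref{inj}
respectively.

\medskip
\noindent{\bf Notation and general background}
\medskip

\noindent We write o.s., f.d., c.b.\ and c.c.\ for operator space, finite
dimensional, completely bounded and completely contractive. Our general
references are \cite{PI} and \cite{BO}. The closed unit ball of $X$ is
$\Ball(X)$. The column and row structures on a Hilbert space $\cl H$ are
$\cl H_c$ and $\cl H_r$. On $M_D$, $\Tr$ is the usual trace and $\tr$ the
normalized one.

An injective map $v$ is an \emph{$\vp$-embedding} if $v$ and $v^{-1}$ have
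c.b.\ norm $\le1+\vp$. We say that $X$ \emph{locally embeds} in $Y$ if every
f.d.\ subspace of $X$ has an $\vp$-embedding in $Y$ for every $\vp>0$. Two
spaces are \emph{locally equivalent} if each locally embeds in the other. We
say that $X$ \emph{contains $\ell_1^n$'s uniformly} if there is $K_0$ such
that for every $r$ there are $x_1,\dots,x_r\in\Ball(X)$ with
$\sum|a_j|\le K_0\|\sum a_jx_j\|$ for all scalars $a_j$. This is a Banach
space condition.

Let $\F_r$ be the free group on $s_1,\dots,s_r$. The canonical unitaries of
$C^*(\F_r)$ and of $C^*_\lambda(\F_r)$ are $U(\gamma)$ and $\lambda(\gamma)$.
We set $U_j=U(s_j)$ and $\lambda_j=\lambda(s_j)$, and we denote by $\tau$ the
canonical trace on both algebras. By \cite{HP}, for any operators $a_j$,
\begin{equation}\label{hp}
\Big\|\sum a_j\otimes\lambda_j\Big\|\le
2\max\Big\{\Big\|\sum a_j^*a_j\Big\|^{1/2},\Big\|\sum a_ja_j^*\Big\|^{1/2}\Big\}.
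\end{equation}

\begin{rem}[Dilations]\label{dil}
A c.c.\ map $\Phi$ from a unital $C^*$-algebra to $B(L)$ can be written as
$\Phi=W^*\pi(\cdot)V$, where $\pi$ is a unital representation and $V,W$ are
isometries \cite[Th.~8.4]{Pa}. If $\|b\|\le1$, $w$ is unitary and
$\|\Phi(b)-w\|\le\eta$, then expanding the squares gives
\[
\|\pi(b)V-Ww\|\le\sqrt{2\eta},\qquad\|\pi(b)^*W-Vw^*\|\le\sqrt{2\eta}.
\]
\end{rem}

\begin{rem}[Random unitaries]\label{rand}
There is an integer $k$, fixed throughout, with the following property. For
every $r$ there are unitary representations $g=g^{(D)}:\F_r\to U(D)$,
$D\ge1$, such that, with $g_j=g(s_j)$,
\begin{itemize}
\item[(a)] $\tr g(\gamma)\to0$ as $D\to\infty$, for every $\gamma\ne e$;
\item[(b)] if $r\ge k$ and $D$ is large, then
$\|\frac1k\sum_{j\le k}g_jxg_j^*\|_2\le\frac12\|x\|_2$ whenever $\tr x=0$.
\end{itemize}
Indeed, independent Haar unitaries satisfy (a) in probability \cite{Vo}, and
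(b) with probability tending to $1$ \cite{Has,PQ}. We also write $g$ for the
associated representation of $C^*(\F_r)$. By (a), $\tr g(a)\to\tau(a)$ for
all $a\in C^*(\F_r)$.
\end{rem}

\begin{rem}[The class $\cl E_1$]\label{e1}
If $F\in\cl E_1$ then $F^*\subset M_N$ for some $N$. Hence
$CB(F,Y)\subset M_N(Y)$, and $CB(F,Y^{**})=CB(F,Y)^{**}$ isometrically for
every o.s.\ $Y$. Each $F\in\cl E_1$ embeds completely isometrically in
$C^*(\F_\infty)$ \cite[\S4]{PG}.
\end{rem}

\section{The WEP}\label{wep}

\begin{dfn}
An o.s.\ $X\subset B(H)$ has the \emph{$\alpha$-WEP} if there is
$T:B(H)\to X^{**}$ with $\|T\|_{cb}\le\alpha$ and $Tx=x$ for $x\in X$. The
WEP is the $1$-WEP.
\end{dfn}

The letter $T$ will always denote such a map. Let $\Phi$ be a c.b.\ map from
$X$ to a von Neumann algebra $\cl M$. Composing $T$ with the weak* continuous
extension of $\Phi$ to $X^{**}$, we obtain an extension
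\begin{equation}\label{ext}
\widetilde\Phi:B(H)\to\cl M,\qquad
\|\widetilde\Phi\|_{cb}\le\alpha\|\Phi\|_{cb}.
\end{equation}
By Goldstine's theorem, $\widetilde\Phi$ maps the unit ball into the weak*
closure of $\alpha\Phi(\Ball(X))$.

The first proposition is essentially known, compare \cite[Th.~2]{PC}.

\begin{pro}\label{hilb}
Suppose that $X$ has the $\alpha$-WEP and does not contain $\ell_1^n$'s
uniformly. Then $X$ is reflexive, so that $T$ is a projection onto $X$.
Moreover, there is a positive functional $\omega$ on $B(H)$ such that
$|x|=\omega(x^*x+xx^*)^{1/2}$ is an equivalent norm on $X$.
\end{pro}

\begin{proof}
Since $X^{**}$ is finitely representable in $X$, it does not contain $c_0$.
Any operator from a $C^*$-algebra to such a space is weakly compact
\cite{ADG}. Thus $T$ is weakly compact and $X$ is reflexive. Apply Akemann's
criterion \cite[Th.~III.5.4]{Ta} to the weakly compact set
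$T^*(\Ball(X^*))$. It gives $\omega\ge0$ and $\delta>0$ such that
$\|Tb\|\le1/2$ whenever $\|b\|\le1$ and $\omega(b^*b+bb^*)<\delta$. Hence
$|x|^2\ge\delta$ on the unit sphere of $X$.
\end{proof}

\begin{pro}\label{quot}
Let $X$ be a non-exact o.s.\ with the WEP. For every $d$ there is a c.c.\ map
$\sigma:X\to M_d$ such that $\sigma(\Ball(X))$ is dense in $\Ball(M_d)$.
\end{pro}

\begin{proof}
The space $X^{**}$ is the range of a c.c.\ projection on $B(H)^{**}$. By
\cite{Y} and \cite{EOR}, it can be identified, completely isometrically and
weak* homeomorphically, with $pNq$, where $p,q$ are projections in a von
Neumann algebra $N$. Choose a central projection $z$ with $zp\precsim zq$ and
$(1-z)q\precsim(1-z)p$.

Suppose that $zpNp$ contains nonzero matrix units $(e_{ij})_{i,j\le d}$. Take
$v\in N$ with $vv^*=zp$ and $v^*v\le q$, and a normal state $\rho$ with
$\rho(e_{11})=1$. The map $\sigma(x)=[\rho(e_{1i}xv^*e_{j1})]_{i,j}$ is normal
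and c.c. For $a\in M_d$ it sends the element $\sum a_{ij}e_{ij}v$ of $pNq$,
which has norm $\|a\|$, to $a$. By Goldstine's theorem its restriction to $X$
is as required. The case when $(1-z)qNq$ contains such matrix units is
symmetric.

In the remaining case, all irreducible representations of $zpNp$ and of
$(1-z)qNq$ have dimension $<d$. So for every irreducible representation $\pi$
of the $C^*$-algebra $N$, one of $\pi(p),\pi(q)$ has rank $<d$. If
$E\subset X$ has dimension $n$, then $\pi(E)$ is supported on the left and on
the right by subspaces of dimension $\le nd$. Thus $E$ embeds completely
isometrically in a nuclear algebra $\ell_\infty(I;M_{nd})$. This makes $X$
exact, a contradiction.
\end{proof}

\section{The OLLP}\label{ollp}

\begin{dfn}[\cite{Oz}]
An o.s.\ $X$ has the \emph{$\beta$-OLLP} if for every c.c.\ map $u$ from $X$
to a quotient $C^*$-algebra $A/I$ and every f.d.\ $E\subset X$, the
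restriction $u_{|E}$ has a lifting $E\to A$ of c.b.\ norm $\le\beta$. It has
the \emph{$\beta$-OLP} if one can take $E=X$. We omit $\beta$ when $\beta=1$.
\end{dfn}

Ozawa proved that if $X$ has the OLLP, then for every $\vp>0$ each f.d.\
subspace of $X$ has an $\vp$-embedding in a space of $\cl E_1$. He also
proved that the trace class $S_1$ has the OLP. See \cite{Oz} and
\cite[\S2]{PG}. The only quotient map through which we will need to lift is
$C^*(\F_r)\to C^*_\lambda(\F_r)$. The next lemma explains what a lifting
achieves.

\begin{lem}\label{twist}
Let $w_1,\dots,w_r$ be unitaries in a unital $C^*$-algebra $A$. Let
$\Delta_D:C^*(\F_r)\to M_D(A)$ be the $*$-homomorphism with
$\Delta_D(U_j)=g_j\otimes w_j$, and let $\E=\tr\otimes Id_A$. Then for every
$a\in C^*(\F_r)$ and every $j$,
\[
\E\big((g_j^*\otimes1)\Delta_D(a)\big)\longrightarrow\tau(U_j^*a)\,w_j
\quad\text{in norm as }D\to\infty .
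\]
\end{lem}

\begin{proof}
For $a=U(\gamma)$ this follows from Remark \ref{rand}(a). The general case
follows by linearity and density.
\end{proof}

\begin{lem}\label{cover}
Let $X\subset Y$, where $X$ contains $\ell_1^n$'s uniformly and $Y$ has the
$\beta$-OLLP. There is a constant $K$ with the following property. Given
unitaries $w_1,\dots,w_r$ in any unital $C^*$-algebra $A$ and $\vp>0$, there
are an integer $D$, a subspace $E\subset X$, elements $z_j\in\Ball(M_D(E))$
and a map $\Psi:M_D(E)\to A$ such that
\[
\|\Psi\|_{cb}\le K,\qquad\|\Psi(z_j)-w_j\|\le\vp\quad(j\le r).
\]
If $Y$ has the $\beta$-OLP, one can take $E=X$.
\end{lem}

\begin{proof}
Choose $x_1,\dots,x_r\in\Ball(X)$ spanning $\ell_1^r$ with constant $K_0$.
For each $\epsilon\in\{-1,1\}^r$, Hahn--Banach gives $\xi_\epsilon\in Y^*$
with $\|\xi_\epsilon\|\le K_0$ and $\xi_\epsilon(x_j)=\epsilon_j$. Set
$q_j=2^{-r}\sum_\epsilon\epsilon_j\xi_\epsilon$, so that
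$q_j(x_i)=\delta_{ij}$. If $y\in\Ball(M_n(Y))$, the matrices
$a_j=(Id\otimes q_j)y$ are Fourier coefficients of a function bounded by
$K_0$. Hence $\sum a_j^*a_j\le K_0^2$ and $\sum a_ja_j^*\le K_0^2$. By
\eqref{hp}, the map $\theta(y)=\sum q_j(y)\lambda_j$ has
$\|\theta\|_{cb}\le2K_0$. Clearly $\theta(x_j)=\lambda_j$.

Let $E$ be the span of the $x_j$, or $E=X$ in the OLP case. Lift
$\theta_{|E}$ to $\hat\theta:E\to C^*(\F_r)$ with
$\|\hat\theta\|_{cb}\le K=2K_0\beta$. Define
\[
\Psi(b\otimes x)=\E\big((b^t\otimes1)\Delta_D\hat\theta(x)\big),\qquad
z_j=\bar g_j\otimes x_j .
\]
Since $b\otimes b'\mapsto\tr(b^tb')$ is a state on $M_D\otimes M_D$, we have
$\|\Psi\|_{cb}\le K$. By Lemma \ref{twist}, $\Psi(z_j)\to w_j$ as
$D\to\infty$.
\end{proof}

\begin{pro}\label{rc}
Suppose that $X$ has the $\alpha$-WEP and the $\beta$-OLLP and does not
contain $\ell_1^n$'s uniformly. Then $X$ is completely isomorphic to
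$\cl H_c\oplus\cl K_r$ for some Hilbert spaces $\cl H,\cl K$.
\end{pro}

\begin{proof}
We regard $X$ as a Hilbert space for the norm $|\cdot|$ of Proposition
\ref{hilb}, and we choose $c$ with $\|x\|\le c|x|$. We first claim that if a
linear map $u$ from $X$ to a Hilbert space $L$ is c.c.\ both into $L_c$ and
into $L_r$, then
\begin{equation}\label{hs}
\|u\|_{HS}\le4\alpha\beta c .
\end{equation}
Let $e_1,\dots,e_n$ be orthonormal in $X$, and let $h_1,\dots,h_r$ be an
orthonormal basis of the span of the $ue_i$. Put $q_j(x)=\langle
ux,h_j\rangle$ and $\theta(x)=\sum q_j(x)\lambda_j$. By \eqref{hp},
$\|\theta\|_{cb}\le2$. With $x_j=\sum_i\overline{q_j(e_i)}e_i$ we have
\[
\nu:=\sum_i\|ue_i\|^2=\sum_jq_j(x_j)=\sum_j|x_j|^2,\qquad
\Big\|\sum x_j\otimes\lambda_j\Big\|\le2c\sqrt\nu .
\]
The $*$-homomorphism $B(H)\otimes_{\min}C^*(\F_r)\to
B(H)\otimes_{\min}C^*_\lambda(\F_r)$ is onto. By lifting and then
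approximating, we find for any $\vp>0$ a finite sum
$t=\sum b_\gamma\otimes U(\gamma)$ with $\|t\|\le2c\sqrt\nu+\vp$ and
$\|b_{s_j}-x_j\|\le\vp$. Let $\hat\theta$ be a lifting of $\theta$ on the span
of the $Tb_\gamma$, with $\|\hat\theta\|_{cb}\le2\beta$. Then
\[
\Big\|\sum\hat\theta(Tb_\gamma)\otimes U(\gamma)\Big\|_{\min}
\le2\alpha\beta\|t\| .
\]
The formula $a\otimes U(\gamma)\mapsto\tr(g(a)g(\gamma)^*)$ defines a state on
$C^*(\F_r)\otimes_{\min}C^*(\F_r)$, namely a vector state of
$g\otimes\bar g$. Applying it and letting $D\to\infty$, we get
\[
\Big|\sum_jq_j(Tb_{s_j})\Big|
=\Big|\sum_\gamma\tau\big(\theta(Tb_\gamma)\lambda(\gamma)^*\big)\Big|
\le2\alpha\beta(2c\sqrt\nu+\vp).
\]
As $\vp\to0$ this becomes $\nu\le4\alpha\beta c\sqrt\nu$, which proves
\eqref{hs}.

For a positive functional $\rho$ on $B(H)$, the GNS construction gives linear
maps $c_\rho$ and $r_\rho$ on $X$ with $\|c_\rho x\|^2=\rho(x^*x)$ and
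$\|r_\rho x\|^2=\rho(xx^*)$. They have c.b.\ norm $\le\|\rho\|^{1/2}$ into a
column space and a row space respectively. Define $0\le a\le1$ on $X$ by
$\langle ax,x\rangle=\omega(x^*x)$. Let $\Pi=1_{[1/2,1]}(a)$, $\cl H=\Pi X$
and $\cl K=(1-\Pi)X$. Then
\[
|\Pi x|^2\le2\omega(x^*x),\qquad|(1-\Pi)x|^2\le2\omega(xx^*).
\]
So $\Pi$ factors boundedly through $c_\omega$, and $1-\Pi$ through
$r_\omega$. A bounded map between two column spaces, or between two row
spaces, is c.b.\ with the same norm. Hence $\Pi:X\to\cl H_c$ and
$1-\Pi:X\to\cl K_r$ are c.b.

Let $\rho$ be any state. The map $r_\rho\Pi$ is c.b.\ into a column space,
since it factors through $\cl H_c$. It is also c.b.\ into a row space, since
it equals $r_\rho-r_\rho(1-\Pi)$. Both bounds are independent of $\rho$. By
\eqref{hs} there is $c'$ such that $\sum\rho(e_ie_i^*)\le c'$ for all states
$\rho$ and all finite orthonormal systems $(e_i)$ in $\cl H$. Therefore
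\[
\Big\|\sum a_i\otimes e_i\Big\|\le
\Big\|\sum e_ie_i^*\Big\|^{1/2}\Big\|\sum a_i^*a_i\Big\|^{1/2}
\le\sqrt{c'}\,\Big\|\sum a_i^*a_i\Big\|^{1/2}
\]
for all matrices $a_i$, so the inclusion $\cl H_c\to X$ is c.b. The same
argument applied to $c_\rho(1-\Pi)$ shows that the inclusion $\cl K_r\to X$
is c.b. Thus $(\Pi,1-\Pi)$ is a complete isomorphism.
\end{proof}

\begin{cor}\label{exact}
An exact o.s.\ with the $\alpha$-WEP and the $\beta$-OLLP is completely
isomorphic to some $\cl H_c\oplus\cl K_r$.
\end{cor}

\begin{proof}
Suppose that $X$ contains $\ell_1^n$'s uniformly. Apply Lemma \ref{cover}
with $Y=X$, $A=C^*(\F_r)$, $w_j=U_j$ and $\vp=1/(2r)$. The span of the $U_j$
is $\ell_1^r$ with its maximal structure, so the map $v:U_j\mapsto z_j$ is
c.c. Since $\Psi v$ is within $1/2$ of the inclusion in c.b.\ norm,
$\|v^{-1}\|_{cb}\le2K$. Now $M_D(X)$ has the same exactness constant as $X$,
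whereas the exactness constants of the spaces $\ell_1^r$ are unbounded
\cite[Th.~21.5]{PI}. This is a contradiction, so Proposition \ref{rc}
applies.
\end{proof}

\section{Main tools}\label{tools}

The factor $2$ in \eqref{hp} was harmless in \S\ref{ollp}, but for (A) we
cannot lose any constant. The first lemma avoids the loss. It is close in
spirit to Pisier's theorem \cite{PS} that free group factors are seemingly
injective.

\begin{lem}\label{free}
For any $r$ and $\eta>0$ there are an integer $d$, unitaries
$u_1,\dots,u_r\in M_d$ and a c.c.\ map $\phi:M_d\to C^*_\lambda(\F_r)$ such
that $|\tau(\lambda_j^*\phi(u_j))-1|<\eta$ for all $j$.
\end{lem}

\begin{proof}
By \cite{DCH} there is a finitely supported function $f$ on $\F_r$ with
$|f(s_j)-1|<\eta$ whose multiplier $m_f:\lambda(\gamma)\mapsto
f(\gamma)\lambda(\gamma)$ is c.c.\ on the von Neumann algebra $L(\F_r)$. Let
$E$ be the f.d.\ range of $m_f$, and define $\phi_D:M_D\to E$ by
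\[
\phi_D(x)=\sum\nolimits_\gamma f(\gamma)\tr\big(g(\gamma)^*x\big)\lambda(\gamma).
\]
Note that $\tau(\lambda_j^*\phi_D(g_j))=f(s_j)$.

Fix a free ultrafilter $\cl U$. By Remark \ref{rand}(a), the representations
$g^{(D)}$ embed $L(\F_r)$ in the tracial ultraproduct $\prod_{\cl U}M_D$. Let
$P$ be the trace preserving conditional expectation onto $L(\F_r)$. For every
bounded sequence $(x_D)$ we have $\lim_{\cl U}\phi_D(x_D)=m_fP((x_D))$ in
$E$. It follows that $\lim_{\cl U}\|Id_{M_N}\otimes\phi_D\|\le1$ for each
fixed $N$.

Since $C^*_\lambda(\F_r)$ is exact, for every $\delta>0$ the space $E$ has a
$\delta$-embedding in some $M_N$. The c.b.\ norm of a map into $M_N$ is
attained at level $N$ (Smith's lemma), so
$\|\phi_D\|_{cb}\le(1+\delta)^2\|Id_{M_N}\otimes\phi_D\|$ for all $D$. Hence
$\lim_{\cl U}\|\phi_D\|_{cb}\le1$. It remains to choose a suitable $d=D$ and
to normalize $\phi_D$.
\end{proof}

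The second lemma is a von Neumann algebraic form of the expander test for
maximally entangled states in \cite{AH}. What matters is that the estimate
does not depend on $D$.

\begin{lem}\label{gap}
Let $g_1,\dots,g_k\in U(D)$ satisfy Remark \ref{rand}(b), and let $\pi$ be a
unital representation of a $C^*$-algebra $B$ on $H_\pi$. Let $\cl L$ be the
space of operators $\CC^D\to H_\pi$, with inner product
$\langle\xi,\zeta\rangle=\tr(\zeta^*\xi)$. Suppose that $\eta>0$, that
$\xi,\zeta\in\cl L$ are unit vectors, and that $b_1,\dots,b_k\in\Ball(B)$
satisfy
\[
\re\langle\pi(b_j)\xi,\zeta g_j\rangle\ge1-\eta\qquad(j\le k).
\]
Then for every $u\in U(D)$ there is $b\in\Ball(B)$ with
$\re\langle\pi(b)\zeta u,\zeta\rangle\ge1-10\eta^{1/4}$.
\end{lem}

\begin{proof}
Let $\cl N\subset B(\cl L)$ be the commutant of the left action of $\pi(B)$.
It contains the right multiplications $R(x)$, $x\in M_D$. For $\chi\in\cl L$
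let $\omega_\chi$ be the associated vector functional on $\cl N$. The vectors
$\pi(b_j)\xi-\zeta g_j$ and $\xi-\pi(b_j)^*\zeta g_j$ have norm
$\le\sqrt{2\eta}$. For $a\in\cl N$,
\[
\omega_\xi(a)-\omega_{\zeta g_j}(a)
=\langle a\xi,\xi-\pi(b_j)^*\zeta g_j\rangle
+\langle a(\pi(b_j)\xi-\zeta g_j),\zeta g_j\rangle .
\]
Hence $\|\omega_\xi-\omega_{\zeta g_j}\|\le\sqrt{8\eta}$.

Put $\cl N$ in standard form, with conjugation $J$, and let $\chi_0$ be the
vector of the positive cone that represents $\omega_\chi$. By \cite{Ha},
\[
\|\chi_0-\chi'_0\|^2\le\|\omega_\chi-\omega_{\chi'}\|,\qquad
(\chi u)_0=\varrho(u)\chi_0,\quad\text{where }\varrho(u)=R(u)JR(u)J .
\]
Thus $\|\xi_0-\varrho(g_j)\zeta_0\|\le\delta:=(8\eta)^{1/4}$, and the
operator $S=\frac1k\sum\varrho(g_j)$ satisfies $\|S\zeta_0\|^2\ge1-2\delta$.

The algebras $R(M_D)$ and $JR(M_D)J$ commute, so $\varrho$ is a multiple of
the action $x\mapsto u^*xu$ on $M_D$. Write $\zeta_0=\zeta_1+\zeta_2$, where
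$\zeta_1$ is the projection of $\zeta_0$ on the $\varrho$-invariant vectors.
By Remark \ref{rand}(b), $\|S\zeta_0\|^2\le1-\frac34\|\zeta_2\|^2$. Therefore
$\|\zeta_2\|^2\le8\delta/3$, and
\[
\re\langle\varrho(u)\zeta_0,\zeta_0\rangle\ge1-2\|\zeta_2\|^2>1-10\eta^{1/4}.
\]
For each $\chi$, the map $a\chi\mapsto a\chi_0$ ($a\in\cl N$), extended by
zero, is an $\cl N$-linear partial isometry $v_\chi$. The contraction
$v_\zeta^*v_{\zeta u}$ belongs to $\cl N'$, and
$\langle v_\zeta^*v_{\zeta u}(\zeta u),\zeta\rangle
=\langle\varrho(u)\zeta_0,\zeta_0\rangle$. Since $\cl N'$ is the weak closure
of the left action of $\pi(B)$, Kaplansky's density theorem gives $b$.
\end{proof}

\section{Local universality}\label{loc}

\begin{pro}\label{key}
Let $X$ be a non-exact o.s.\ with the WEP and the OLLP. Let $(w_l)$ be a
finite family of unitaries in an injective von Neumann algebra $\cl A$, and
let $\vp>0$. There are a c.c.\ map $\Psi:X\to\cl A$ and $y_l\in\Ball(X)$ such
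that $\|\Psi(y_l)-w_l\|\le\vp$ for all $l$.
\end{pro}

\begin{proof}
Index the given unitaries by $k<l\le r$, and set $w_j=1$ for $j\le k$. Let
$0<\eta<1$. Composing the maps of Proposition \ref{quot} and Lemma
\ref{free}, we obtain a c.c.\ map $\theta:X\to C^*_\lambda(\F_r)$ and
$x_j\in\Ball(X)$ with $|\tau(\lambda_j^*\theta(x_j))-1|<\eta$ for $j\le r$.
Let $\hat\theta$ be a c.c.\ lifting of $\theta$ on the span of the $x_j$.
Since $M_D(\cl A)$ is injective, $\Delta_D\hat\theta$ extends to a c.c.\ map
$\Phi:X\to M_D(\cl A)$. By Lemma \ref{twist} we can fix $D$ so large that
Remark \ref{rand}(b) holds and
\begin{equation}\label{near}
\big\|w_j^*\,\E\big((g_j^*\otimes1)\Phi(x_j)\big)-1\big\|<\eta\qquad(j\le r).
\end{equation}
Set $\Psi=\E\Phi$. Roughly, $\Phi$ sends $x_l$ to $g_l\otimes w_l$, and we
will use $x_1,\dots,x_k$ to cancel the factor $g_l$.

Fix $l>k$ and a state $\rho$ on $\cl A$. Let $\cl A$ act on the GNS space $L$
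of $\rho$, with cyclic vector $h$. Viewing $\Phi$ as a map into
$B(\CC^D\otimes L)$, extend it by \eqref{ext} to $\widetilde\Phi$ on $B(H)$,
and write $\widetilde\Phi=W^*\pi(\cdot)V$ as in Remark \ref{dil}. For a unit
vector $h'\in L$, the operators $V_{h'}=V(\,\cdot\otimes h')$ and
$W_{h'}=W(\,\cdot\otimes h')$ are unit vectors in the space $\cl L$ of Lemma
\ref{gap}. For $b\in B(H)$ and $u\in U(D)$ we have
\[
\langle\pi(b)V_{h'},W_{h''}u\rangle
=\big\langle\E\big((u^*\otimes1)\widetilde\Phi(b)\big)h',h''\big\rangle .
\]
So \eqref{near} gives, for every unit vector $h'$,
\begin{equation}\label{vec}
\re\langle\pi(x_j)V_{h'},W_{w_jh'}g_j\rangle\ge1-\eta\qquad(j\le r).
\end{equation}
Let $\zeta=W_{w_lh}$. By \eqref{vec} with $h'=w_lh$ and $j\le k$, Lemma
\ref{gap} applies to $\xi=V_{w_lh}$ and $\zeta$. It gives $b\in\Ball(B(H))$
with $\|\pi(b)\zeta g_l-\zeta\|\le\sqrt{20}\,\eta^{1/8}$. By \eqref{vec} with
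$h'=h$ and $j=l$, we also have $\|\pi(x_l)V_h-\zeta g_l\|\le\sqrt{2\eta}$.
Hence $\|\pi(bx_l)V_h-\zeta\|\le6\eta^{1/8}$, and so
\[
\re\langle\E\widetilde\Phi(bx_l)h,w_lh\rangle\ge1-6\eta^{1/8}.
\]
Since $\widetilde\Phi(bx_l)$ lies in the weak* closure of $\Phi(\Ball(X))$,
we conclude that
\[
\sup\nolimits_{y\in\Ball(X)}\re\rho(w_l^*\Psi(y))\ge1-6\eta^{1/8}.
\]
This holds for every state $\rho$. The expression is affine in $y$ and in
$\rho$, and it is continuous in $\rho$ on the weak* compact state space. By
the minimax theorem there is a single $y_l\in\Ball(X)$ with
$\re(w_l^*\Psi(y_l))\ge1-7\eta^{1/8}$ in $\cl A$. As $\Psi(y_l)$ is a
contraction, $\|\Psi(y_l)-w_l\|^2\le14\eta^{1/8}$. This is $\le\vp^2$ for
small $\eta$.
\end{proof}

\begin{thm}\label{univ}
Let $X$ be a non-exact o.s.\ with the WEP and the OLLP. Then every
$F\in\cl E_1$ has an $\vp$-embedding in $X$ for every $\vp>0$. Consequently,
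every o.s.\ with the OLLP locally embeds in $X$, and $X$ is locally
equivalent to $\G$.
\end{thm}

\begin{proof}
By Remark \ref{e1} and a small perturbation, there are $m$ and a c.c.\ map
$\iota:F\to C^*(\F_m)$, with range in the group algebra, such that
$\|\iota^{-1}\|_{cb}\le1+\vp$. Embed $C^*(\F_m)$ unitally in
$\cl A=B(\ell_2)$, and set $U_0=1$. Given $\eta>0$, Proposition \ref{key}
provides a c.c.\ map $\Psi:X\to\cl A$ and $y_0,\dots,y_m\in\Ball(X)$ with
$\|\Psi(y_l)-U_l\|\le\eta$. Represent $\cl A^{**}$ faithfully on a Hilbert
space and write $\Psi^{**}T=W^*\pi(\cdot)V$.

Put $a_l=y_0^*y_l\in B(H)$. By Remark \ref{dil},
\[
\|\pi(y_0)^*W-V\|\le\sqrt{2\eta},\qquad
\|V^*\pi(a_l)V-U_l\|\le2\sqrt{2\eta}.
\]
Dilate each $a_l$ to a unitary in $M_2(B(H))$ with upper left entry $a_l$.
Let $\chi:C^*(\F_m)\to M_2(B(H))$ be the $*$-homomorphism that sends $U_l$ to
this unitary. Let $\hat\pi=(Id_{M_2}\otimes\pi)\chi$ and $\hat V=\binom V0$.
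Then $\hat V^*\hat\pi(U_l)\hat V=V^*\pi(a_l)V$. By Remark \ref{dil} again,
\[
\|\hat\pi(U_l)\hat V-\hat VU_l\|\le\delta:=(4\sqrt{2\eta})^{1/2}.
\]
Hence $\|\hat\pi(U(\gamma))\hat V-\hat VU(\gamma)\|\le|\gamma|\delta$ for
every $\gamma\in\F_m$, where $|\gamma|$ is the word length. The c.c.\ map
$\Lambda(a)=y_0\chi(a)_{11}$ from $C^*(\F_m)$ to $B(H)$ therefore satisfies
\[
\|\Psi^{**}T\Lambda(U(\gamma))-U(\gamma)\|\le\sqrt{2\eta}+|\gamma|\delta .
\]
The range of $\iota$ involves finitely many words, which were chosen before
$\eta$. So for small $\eta$ the c.c.\ map $v_0=T\Lambda\iota:F\to X^{**}$
satisfies $\|\Psi^{**}v_0-\iota\|_{cb}<\vp$.

Consider the convex subset $\{\Psi v-\iota\mid v\in\Ball(CB(F,X))\}$ of
$CB(F,\cl A)$. By Remark \ref{e1}, its weak* closure in the bidual contains
$\Psi^{**}v_0-\iota$. By Hahn--Banach, the set itself contains an element
$\Psi v-\iota$ of norm $<\vp$. For $x\in M_n(F)$ we then have
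\[
\|x\|\ge\|(Id\otimes v)x\|\ge\big((1+\vp)^{-1}-\vp\big)\|x\|.
\]
Since $\vp$ is arbitrary, this proves the first assertion. By Ozawa's theorem
recalled in \S\ref{ollp}, every o.s.\ with the OLLP then locally embeds in
$X$. The same is true with $\G$ in place of $X$, and both spaces have the
OLLP.
\end{proof}

\section{The OLP}\label{glob}

Let $w=(w_1,\dots,w_r)$ be unitaries in a von Neumann algebra $\cl M$ with a
faithful normal tracial state $\tau$. Set
\[
\mu(w)=\sup\Big|\frac1r\sum\nolimits_j\tau\big(w_j^*\Psi(z_j)\big)\Big|\le1,
\]
where the supremum runs over all Hilbert spaces $H$, all c.c.\ maps
$\Psi:B(H)\to\cl M$ and all $z_j\in\Ball(B(H))$. The use of tensor powers in
the next lemma is reminiscent of \cite{PC}.

\begin{lem}\label{power}
We have $\inf\mu(w)=0$, the infimum being over all $(\cl M,\tau)$ and all
finite families $w$.
\end{lem}

\begin{proof}
Let $w'=(w'_1,\dots,w'_{r'})$ be another family, in $(\cl M',\tau')$, and let
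$w\otimes w'=(w_j\otimes w'_l)_{j,l}$. We first show that
\begin{equation}\label{sub}
\mu(w\otimes w')\le\mu(w)\mu(w').
\end{equation}
Let $\Psi:B(H)\to\cl M\overline\otimes\cl M'$ be c.c.\ and let
$z_{jl}\in\Ball(B(H))$. With $f_j=\tau(w_j^*\,\cdot)$, define
\[
\Theta:M_r(B(H))\to\cl M',\qquad
\Theta(x)=\frac1r\sum\nolimits_j(f_j\otimes Id)\Psi(x_{jj}).
\]
Let $\psi$ be a normal functional of norm $\le1$ on $M_n(\cl M')$. The map
$\Psi_\psi=(Id_{\cl M}\otimes\psi)(Id_{M_n}\otimes\Psi)$ is c.c.\ from
$M_n(B(H))$ to $\cl M$. For a contraction $x$ in $M_n(M_r(B(H)))$, with
diagonal blocks $x_{jj}\in M_n(B(H))$, we get
\[
|\psi((Id_{M_n}\otimes\Theta)x)|
=\Big|\frac1r\sum\nolimits_jf_j(\Psi_\psi(x_{jj}))\Big|\le\mu(w).
\]
Thus $\|\Theta\|_{cb}\le\mu(w)$. Applying the definition of $\mu(w')$ to
$\Theta$ and to the contractions ${\rm diag}(z_{1l},\dots,z_{rl})$, we obtain
\eqref{sub}.

By \eqref{sub} it suffices to find one family with $\mu(w)<1$. By \cite{MIP}
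there is a tracial von Neumann algebra $(\cl M,\tau)$ that has no trace
preserving embedding in an ultrapower of the hyperfinite ${\rm II}_1$ factor.
Since embeddability can be tested on finitely generated subalgebras, we may
assume that $\cl M$ is generated by unitaries $w_1=1,w_2,\dots,w_r$.

Suppose that $\mu(w)=1$. Choose c.c.\ maps $\Psi_n:B(H_n)\to\cl M$ and
contractions $z_{j,n}$ with $\tau(w_j^*\Psi_n(z_{j,n}))\to1$ for each $j$.
Let $H=\oplus_nH_n$ and $z_j=\oplus_nz_{j,n}$. Let $\Psi(b)$ be the weak*
limit of $\Psi_n(P_{H_n}b_{|H_n})$ along a free ultrafilter. Then
$\Psi:B(H)\to\cl M$ is c.c., and $\Psi(z_j)=w_j$ because $\tau$ is faithful.
The map $\Psi'(b)=\Psi(z_1b)$ is unital and c.c., hence completely positive.
By Remark \ref{dil} with $\eta=0$, it sends the contraction $z_1^*z_j$ to the
unitary $w_j$. So the unital $C^*$-algebra $A$ generated by the $z_1^*z_j$
lies in the multiplicative domain of $\Psi'$. The state $\tau\Psi'$ on $B(H)$
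is therefore $A$-central. Its restriction to $A$ is an amenable trace whose
GNS von Neumann algebra is $\cl M$. By \cite[Th.~6.2.7]{BO}, $\cl M$ is
embeddable, a contradiction.
\end{proof}

\begin{thm}\label{olp}
Let $X$ be a separable o.s.\ with the $\alpha$-WEP for some $\alpha$. The
following are equivalent.
\begin{itemize}
\item[\rm(i)] $X$ has the $\beta$-OLP for some $\beta$.
\item[\rm(ii)] $X$ embeds completely isomorphically in an o.s.\ that has the
$\beta$-OLP for some $\beta$.
\item[\rm(iii)] $X$ is exact and has the $\beta$-OLLP for some $\beta$.
\item[\rm(iv)] $X$ is completely isomorphic to $\cl H_c\oplus\cl K_r$ for
some Hilbert spaces $\cl H,\cl K$.
\end{itemize}
Separability is not needed for {\rm(ii)} $\Rightarrow$ {\rm(iv)}.
\end{thm}

\begin{proof}
Separable row and column spaces are exact and completely complemented in
$S_1$. Hence (iv) implies (i) and (iii). The implication (i) $\Rightarrow$
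(ii) is trivial, and (iii) $\Rightarrow$ (iv) is Corollary \ref{exact}.

Assume (ii). After changing $\alpha$, we may assume that $X\subset Y$, where
$Y$ has the $\beta$-OLP. Suppose that $X$ contains $\ell_1^n$'s uniformly.
For any family $w$ in any $(\cl M,\tau)$, Lemma \ref{cover} gives
$\Psi:M_D(X)\to\cl M$ and contractions $z_j$ with $\|\Psi\|_{cb}\le K$ and
$\|\Psi(z_j)-w_j\|\le\vp$. The space $M_D(X)$ has the $\alpha$-WEP, so by
\eqref{ext} $\Psi$ extends to $M_D(B(H))$ with c.b.\ norm $\le\alpha K$.
Hence $\mu(w)\ge(\alpha K)^{-1}$ for every $w$, contradicting Lemma
\ref{power}.

So $X$ does not contain $\ell_1^n$'s uniformly, and by Proposition \ref{hilb}
$T$ is a projection onto $X$. Composing $T$ with a c.c.\ extension
$Y\to B(H)$ of the inclusion of $X$, we see that $X$ is completely
complemented in $Y$. Thus $X$ has the $\alpha\beta$-OLP, and Proposition
\ref{rc} gives (iv).
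\end{proof}

Every space $\cl H_c\oplus\cl K_r$ is exact and, up to complete isomorphism,
injective. So the theorem yields both (B) and the classification announced in
the abstract. In particular:

\begin{cor}
The separable space $\G$ has the OLLP, but it does not embed completely
isomorphically in any o.s.\ with the $\beta$-OLP, whatever $\beta$ is.
\end{cor}

\section{Injective biduals}\label{inj}

\begin{thm}\label{bidual}
If $X$ has the OLLP and $X^{**}$ is injective, then $X$ is completely
isomorphic to some $\cl H_c\oplus\cl K_r$.
\end{thm}

\begin{proof}
Clearly $X$ has the WEP. By Corollary \ref{exact} it suffices to show that
$X$ is exact, so suppose that it is not. By \cite{Os} there is a countable
residually finite group $\Gamma$ such that $A=C^*_\lambda(\Gamma)$ is not
exact. Fix a finite set $S\subset\Gamma$ and $0<\vp<1$.

The regular representations of finite quotients embed $L(\Gamma)$ in a
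tracial ultraproduct of matrix algebras. Hence there are a product $\cl A$ of
matrix algebras, unitaries $w_\gamma\in\cl A$, and a c.c.\ map
$\cl A\to L(\Gamma)$ sending $w_\gamma$ to $\lambda(\gamma)$. By Proposition
\ref{key} there are a c.c.\ map $\theta:X\to L(\Gamma)$ and $y_s\in\Ball(X)$
with $\|\theta(y_s)-\lambda(s)\|<\vp$ for $s\in S$. By \cite{EOR}, the
identity of the injective dual o.s.\ $X^{**}$ is a point-weak* limit of maps
that factor completely contractively through matrix algebras. Composing with
the weak* continuous extension of $\theta$, we find a c.c.\ map
$\phi:M_d\to L(\Gamma)$ and $x_s\in\Ball(M_d)$ with
\[
|\tau(\lambda(s)^*\phi(x_s))|>1-\vp\qquad(s\in S).
\]
Define $f_\gamma\in M_d$ by $\Tr(xf_\gamma)=\tau(\lambda(\gamma)^*\phi(x))$.
Then $\|f_s\|_1>1-\vp$ for $s\in S$. Also
$\sum_\gamma|\Tr(xf_\gamma)|^2\le\|x\|^2$ for every $x\in M_d$, and hence
$\sum_\gamma\|f_\gamma\|_1^2<\infty$. Here the Schatten norms are taken with
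respect to $\Tr$.

Write $\phi(x)=W^*(x\otimes1)V$ with isometries
$V,W:\ell_2(\Gamma)\to\CC^d\otimes L$. View $V\delta_t$ and $W\delta_s$ as
operators $\xi_t,\zeta_s:\overline L\to\CC^d$ of Hilbert--Schmidt norm $1$.
Computing $\langle\phi(x)\delta_t,\delta_s\rangle$ in two ways gives
$\xi_t\zeta_s^*=f_{st^{-1}}$. Set $\kappa(s,t)=\Tr(|\xi_t||\zeta_s|)$. We
have $\|f_{st^{-1}}\|_1=\||\xi_t||\zeta_s|\|_1$, and by H\"older's inequality
\[
\big\||\xi_t||\zeta_s|\big\|_1\le
\big\||\xi_t|^{1/2}\big\|_4\,\big\||\xi_t|^{1/2}|\zeta_s|^{1/2}\big\|_2\,
\big\||\zeta_s|^{1/2}\big\|_4=\kappa(s,t)^{1/2}.
\]
Therefore
\[
\|f_{st^{-1}}\|_1^2\le\kappa(s,t)\le\|f_{st^{-1}}\|_1\le1 .
\]
Since $\kappa(s,t)$ is an inner product of unit vectors, Schur multiplication
by $\kappa^2$ is a c.c.\ map $\Theta:A\to B(\ell_2(\Gamma))$. The last
inequalities give $\|\Theta(\lambda(s))-\lambda(s)\|\le4\vp$ for $s\in S$,
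and $\|\Theta(\lambda(\gamma))\|\le\|f_\gamma\|_1^2$ for all $\gamma$. So the
series
$\Theta=\sum_\gamma\tau(\lambda(\gamma)^*\,\cdot)\,\Theta(\lambda(\gamma))$
converges in c.b.\ norm.

Letting $S$ and $\vp$ vary, we see that the inclusion
$A\subset B(\ell_2(\Gamma))$ is a point-norm limit of c.c.\ finite rank maps
$\Theta_i$. This forces $A$ to be exact. Indeed, let $I$ be an ideal in a
$C^*$-algebra $B$, and suppose that $t\in A\otimes_{\min}B$ vanishes in
$A\otimes_{\min}(B/I)$. Each $(\Theta_i\otimes Id)t$ lies in
$B(\ell_2(\Gamma))\otimes I$, so $t\in B(\ell_2(\Gamma))\otimes_{\min}I$.
Multiplying by an approximate unit of $I$ gives $t\in A\otimes_{\min}I$. This
contradicts the choice of $\Gamma$.
\end{proof}

\begin{rem}[Open questions]\label{open}
Pisier's space contains every separable o.s.\ with the OLLP completely
isometrically. Theorem \ref{univ} recovers this for an arbitrary non-exact
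$X$ with the WEP and the OLLP only at the level of f.d.\ subspaces. We do not
know whether every such $X$ contains $\G$ itself. We also do not know whether
Theorems \ref{univ} and \ref{bidual}, like Theorem \ref{olp}, have versions
with arbitrary constants.
\end{rem}

\end{document}
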